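\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Notations and conventions}
\newtheorem*{structure}{Structure of the paper}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\var}{var}

\title[Counting series of Fano weighted complete intersections]{Counting series of smooth well-formed \\ Fano weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
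  Ovcharenko divided the families of smooth well-formed Fano weighted complete intersections into series and semi-series, and estimated how many of these have a given variance \(r\). We give a short proof of his theorem, based on M\"obius inversion and Bertini's theorem, and obtain a stronger estimate.

  The same argument proves his conjecture that at most \(r\) of the defining equations have degree greater than two.
\end{abstract}

\maketitle

\section{Introduction}

Weighted complete intersections are one of the main sources of explicit Fano varieties in high dimension. A family of them is specified by the weights of the ambient space and the degrees of the equations, so we write it as \(\mathcal{F} = (a_0, \ldots, a_N; d_1, \ldots, d_c)\). In~\cite{Ovc23} Ovcharenko arranged the smooth Fano families of all dimensions into \emph{series} and \emph{semi-series}, and bounded their number in terms of one invariant, the \emph{variance}. The purpose of this paper is to give an elementary proof of this result. We begin with his definitions.

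\begin{notation}
  Let \(\Theta\) be the set of families \(\mathcal{F} = (a_0, \ldots, a_N; d_1, \ldots, d_c)\) that have a smooth well-formed Fano member and satisfy \(a_i \neq d_j\) for all \(i, j\) (that is, the members are not intersections with linear cones). Put
  \begin{gather*}
    \iota(\mathcal{F}) = \sum_i a_i - \sum_j d_j, \qquad
    s_2(\mathcal{F}) = \vert \{j \mid d_j > 2\} \vert, \\
    \var(\mathcal{F}) = \sum_j (d_j - 2) - \sum_i (a_i - 1).
  \end{gather*}
\end{notation}

In dimension at least 2 the number \(\iota(\mathcal{F})\) is the Fano index, and the variance \(\var(\mathcal{F})\) is the coindex minus the codimension. The number \(s_2(\mathcal{F})\) is called the \emph{quadratic irregularity}.

\begin{definition}[{\cite[Definitions~1.8 and~1.13]{Ovc23}}]
  For \(l, m \geqslant 0\) let \(\mathcal{F}^{(l)}_{(m)}\) be the family obtained from \(\mathcal{F}\) by adding \(l + 2m\) weights equal to 1 and \(m\) degrees equal to 2. A family \(\mathcal{F} \in \Theta\) is called
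  \begin{itemize}
  \item \emph{strictly amenable} if none of its weights equals 2, and it has a smooth well-formed member \(X\) with \(\vert \mathcal{O}_X(1) \vert\) base-point free;
  \item \emph{generating} if an equality \(\mathcal{F} = \mathcal{G}^{(l)}_{(m)}\) with \(\mathcal{G} \in \Theta\) forces \(\mathcal{G} = \mathcal{F}\).
  \end{itemize}
  A strictly amenable generating family \(\mathcal{F}\) defines the \emph{series} \(\Theta \cap \{\mathcal{F}^{(l)}_{(m)} \mid l, m \geqslant 0\}\). Any other generating family \(\mathcal{F}\) defines the \emph{semi-series} \(\Theta \cap \{\mathcal{F}^{(l)}_{(0)} \mid l \geqslant 0\}\).
\end{definition}

Variance is constant on each series and semi-series. Those of variance \(r\) form a set \(\mathbb{S}_r = \mathbb{S}^{\alpha}_r \sqcup \mathbb{S}^{\beta}_r \sqcup \mathbb{S}^{\gamma}_r\). Here \(\mathbb{S}^{\alpha}_r\) is the set of series with all weights equal to~1, \(\mathbb{S}^{\beta}_r\) is the set of remaining series, and \(\mathbb{S}^{\gamma}_r\) is the set of semi-series. The main result of~\cite{Ovc23} reads as follows.

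\begin{theorem}[{\cite[Proposition~1.14(2), Theorem~1.21]{Ovc23}}]\label{theorem:main}
  Every family in \(\Theta\) lies in exactly one series or semi-series. Moreover, for every \(r \geqslant 0\):
  \begin{enumerate}
  \item \(\vert \mathbb{S}^{\alpha}_r \vert = p(r)\), where \(p\) is the partition function;
  \item with \(F_w(m) = \binom{m + w - 1}{m}\), one has
    \[
      \vert \mathbb{S}^{\beta}_r \vert \leqslant \sum_{c = 1}^{3r - 2} F_r(c - 1) F_r(c), \quad
      \vert \mathbb{S}^{\gamma}_r \vert \leqslant \sum_{c = 1}^{3r - 2} F_{r + 2c}(r + c) F_c((r - 1)(r + 2c)).
    \]
  \end{enumerate}
\end{theorem}

The proof in~\cite{Ovc23}, which is the only one we know of, goes through the estimate \(s_2 \leqslant 3r - 2\) for \(r > 0\), obtained by a case analysis. It depends on several substantial results:
\begin{itemize}
\item the quasi-smoothness criterion of Pizzato--Sano--Tasin, and their theorems on the number of weights equal to 1 and on a general member of \(\vert \mathcal{O}_X(1) \vert\) (see~\cite{PST17});
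\item the bounds of Przyjalkowski--Shramov on the weights and on the codimension (see~\cite{PS20a,PS20b});
\item the inequalities between weights and degrees from~\cite{IF00,CCC11}.
\end{itemize}
We need none of these. Our only inputs from the theory of weighted complete intersections are the foundational facts collected in Proposition~\ref{proposition:basics}. We obtain the following stronger statement, whose first part is~\cite[Conjecture~1.18]{Ovc23}.

\begin{theorem}[Lemmas~\ref{lemma:key} and~\ref{lemma:count}]\label{theorem:strong}
  Let \(\varphi\) be Euler's function, and let \(B(r)\) be the number of sequences \((m_h)_{h \geqslant 3}\) of non-negative integers with \(\sum_h \varphi(h) m_h \leqslant 2r\).
  \begin{enumerate}
  \item For every \(\mathcal{F} \in \Theta\) one has \(s_2(\mathcal{F}) \leqslant \var(\mathcal{F})\).
  \item For every \(r \geqslant 0\) one has \(\vert \mathbb{S}_r \vert \leqslant B(r) \leqslant 4^r p(r)\).
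  \end{enumerate}
\end{theorem}

It follows that \(\log \vert \mathbb{S}_r \vert\) has order of growth \(\sqrt{r}\) (see Remark~\ref{remark:growth}).

The idea is to describe a family by the numbers
\begin{equation}\label{equation:m}
  m_h = \vert \{j \mid d_j \in h\mathbb{Z}\} \vert - \vert \{i \mid a_i \in h\mathbb{Z}\} \vert, \quad h \geqslant 2.
\end{equation}
Their non-negativity is well known: it is the regularity condition of~\cite{PST17}. They are the exponents of the cyclotomic polynomials in the numerator of the Hilbert series. Przyjalkowski~\cite{Prz26} recently used this factorisation to prove non-vanishing theorems; see~\cite{BS23} for such products in combinatorics. What we add is that, after M\"obius inversion, a factor of degree \(\varphi(h) \geqslant 2\) accounts for at most \(\varphi(h)/2\) equations. This bounds the quadratic irregularity and the number of series at the same time.

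Theorem~\ref{theorem:main} does not require an explicit description of the generating families. For completeness we recover it by the same method.

\begin{proposition}[{\cite[Propositions~1.12 and~1.14(1)]{Ovc23}}]\label{proposition:generators}
  Let \(\mathcal{F} \in \Theta\), and \(l, m > 0\).
  \begin{enumerate}
  \item The family \(\mathcal{F}^{(l)}_{(0)}\) lies in \(\Theta\). The family \(\mathcal{F}^{(0)}_{(m)}\) lies in \(\Theta\) exactly when \(\mathcal{F}\) is strictly amenable.
  \item The family \(\mathcal{F}\) is generating exactly when \(\iota(\mathcal{F}) = 1\) and no degree equals 2.
  \end{enumerate}
\end{proposition}

\begin{structure}
  Section~\ref{section:preliminaries} contains standard facts. Theorems~\ref{theorem:main} and~\ref{theorem:strong} are proved in Section~\ref{section:series}:
  \begin{itemize}
  \item Subsection~\ref{subsection:s2} establishes the key inequality;
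  \item Subsection~\ref{subsection:structure} identifies the series and semi-series;
  \item Subsection~\ref{subsection:count} counts them.
  \end{itemize}
  Section~\ref{section:generators} is a complement, devoted to Proposition~\ref{proposition:generators}.
\end{structure}

\begin{conventions}
  The ground field is algebraically closed and has characteristic zero. Lists of weights and of degrees are unordered. The letter \(\mu\) denotes the M\"obius function. As in~\cite[Appendix~B]{Ovc23}, the only zero-dimensional family in \(\Theta\) is the point \(\mathbb{P}^0\), which counts as strictly amenable.
\end{conventions}

\section{Preliminaries}\label{section:preliminaries}

\subsection{Weighted complete intersections}

Let \(x_0, \ldots, x_N\) be coordinates of weights \(a_0, \ldots, a_N\) on \(\mathbb{A}^{N + 1}\). Let \(f_1, \ldots, f_c\) be weighted homogeneous polynomials of degrees \(d_1, \ldots, d_c\).

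\begin{notation}
  We put \(C = \{f_1 = \cdots = f_c = 0\} \setminus \{0\} \subset \mathbb{A}^{N + 1}\), and
  \[
    \Lambda = \{x_i = 0 \text{ whenever } a_i = 1\}, \qquad
    \Lambda_h = \{x_i = 0 \text{ whenever } a_i \notin h\mathbb{Z}\}.
  \]
  Note that \(\Lambda_h \subset \Lambda\) for all \(h \geqslant 2\).
\end{notation}

\begin{proposition}\label{proposition:basics}
  Assume that \(\mathbb{P} = \mathbb{P}(a_0, \ldots, a_N)\) is well-formed, i.e., any \(N\) of the weights have no common divisor greater than 1, and that \(c < N\). The polynomials \(f_j\) define a smooth well-formed weighted complete intersection \(X \subset \mathbb{P}\) if and only if
  \begin{enumerate}
  \item[(a)] the differentials \(df_1, \ldots, df_c\) are linearly independent at every point of \(C\);
  \item[(b)] \(C \cap \Lambda_h = \varnothing\) for all \(h \geqslant 2\).
  \end{enumerate}
  In this case \(X\) is Fano if and only if \(\sum a_i > \sum d_j\), and \(\vert \mathcal{O}_X(1) \vert\) is base-point free if and only if \(C \cap \Lambda = \varnothing\).
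\end{proposition}

Condition (a) is quasi-smoothness, and (b) means that \(X \cap \Sing(\mathbb{P}) = \varnothing\) (see~\cite[5.15]{IF00}). For the equivalence see~\cite[Proposition~8]{Dim86} and~\cite[Proposition~2.11, Corollary~2.14]{PS20a}. The last two assertions come from the adjunction formula and from the fact that the coordinates of weight 1 span \(H^0(X, \mathcal{O}_X(1))\) (see~\cite[6.14, Lemma~7.1]{IF00}).

We use Bertini's theorem in the following form. Let \(V_1, \ldots, V_k\) be finite-dimensional spaces of regular functions on a smooth variety, each without base points. Then general elements \(f_j \in V_j\) have linearly independent differentials at all their common zeros.

\subsection{Arithmetic of weights and degrees}

All degrees of a family in \(\Theta\) are at least 2, because an equation of degree 1 would require a weight equal to 1.

\begin{lemma}[{cf.~\cite[Lemma~2.15]{PS20a},~\cite[Proposition~4.1]{CCC11}}]\label{lemma:regular}
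  For any family in \(\Theta\) the numbers \(m_h\) defined by~\eqref{equation:m} are non-negative.
\end{lemma}

\begin{proof}
  By (b) the equations have no common zero on \(\Lambda_h \setminus \{0\}\). Hence at least \(\dim(\Lambda_h)\) of them do not vanish identically on \(\Lambda_h\), and the degrees of these equations are divisible by \(h\).
\end{proof}

\begin{lemma}\label{lemma:totient}
  Let \(h \geqslant 3\), \(h \neq 6\), be an integer with \(t\) distinct prime divisors. Then \(\varphi(h) \geqslant 2^t\), and \(\varphi(h)^2 \geqslant h\).
\end{lemma}

\begin{proof}
  Both inequalities hold for \(h = 3\). They hold for prime powers \(h \geqslant 4\), since then \(\varphi(h) \geqslant h/2\). They also hold for \(h = 2k\) with \(k \geqslant 5\) an odd prime power, since then \(\varphi(h) \geqslant 2k/3\). Any \(h\) as in the statement is a product of pairwise coprime numbers of these kinds, and both sides of each inequality are multiplicative.
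\end{proof}

\begin{corollary}\label{corollary:kappa}
  Let \(\kappa(h)\) be the number of divisors \(n \geqslant 2\) of \(h\) with \(\mu(h/n) = 1\). Then \(\kappa(2) = 1\), and \(\kappa(h) \leqslant \varphi(h)/2\) for all \(h \geqslant 3\).
\end{corollary}

\begin{proof}
  We have \(\kappa(2) = \kappa(6) = 1\). For other \(h\) apply Lemma~\ref{lemma:totient}: exactly \(2^{t - 1}\) divisors \(n \geqslant 1\) of \(h\) satisfy \(\mu(h/n) = 1\).
\end{proof}

\section{Series and semi-series}\label{section:series}

\subsection{The bound on the quadratic irregularity}\label{subsection:s2}

Fix a family \(\mathcal{F} \in \Theta\), and put \(e_n = \vert \{j \mid d_j = n\} \vert - \vert \{i \mid a_i = n\} \vert\) for \(n \geqslant 2\). No weight equals a degree, so
\begin{equation}\label{equation:parts}
  \vert \{j \mid d_j = n\} \vert = \max(e_n, 0), \qquad
  \vert \{i \mid a_i = n\} \vert = \max(-e_n, 0).
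\end{equation}
By definition \(m_h = \sum_{k \geqslant 1} e_{kh}\). Only finitely many \(e_n\) are non-zero, so M\"obius inversion gives
\begin{equation}\label{equation:inversion}
  e_n = \sum_{h \colon n \mid h} \mu(h/n) \, m_h, \quad n \geqslant 2.
\end{equation}

\begin{lemma}\label{lemma:key}
  Put \(\sigma = \frac{1}{2} \sum_{h \geqslant 3} \varphi(h) m_h\). Then \(s_2(\mathcal{F}) \leqslant \sigma \leqslant \var(\mathcal{F})\).
\end{lemma}

\begin{proof}
  By~\eqref{equation:parts},~\eqref{equation:inversion} and Lemma~\ref{lemma:regular}, the number of degrees equal to \(n\) is at most the sum of \(m_h\) over the multiples \(h\) of \(n\) with \(\mu(h/n) = 1\). Sum this estimate over \(n \geqslant 3\), and then over \(n \geqslant 2\). Corollary~\ref{corollary:kappa} yields
  \[
    s_2(\mathcal{F}) \leqslant \sum_{h \geqslant 3} \kappa(h) m_h \leqslant \sigma, \qquad
    c \leqslant \sum_{h \geqslant 2} \kappa(h) m_h \leqslant m_2 + \sigma.
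  \]
  On the other hand, the identity \(n - 1 = \sum_{h \mid n, \, h \geqslant 2} \varphi(h)\) gives
  \[
    \var(\mathcal{F}) + c = \sum_j (d_j - 1) - \sum_i (a_i - 1) =
    \sum_{h \geqslant 2} \varphi(h) m_h = m_2 + 2\sigma.
  \]
  Therefore \(\var(\mathcal{F}) \geqslant \sigma\).
\end{proof}

\subsection{Structure of series and semi-series}\label{subsection:structure}

Next we show that a series or a semi-series is determined by the data left unchanged by the operations \(\mathcal{F} \mapsto \mathcal{F}^{(l)}_{(m)}\).

\begin{definition}
  The \emph{core} of a family \(\mathcal{F} \in \Theta\) is the list \(K = (b_1, \ldots, b_w; d_1, \ldots, d_s)\) of its weights greater than 1 and its degrees greater than 2. The core is \emph{free} if
  \begin{itemize}
  \item no \(b_i\) equals 2;
  \item on the space \(\Lambda = \mathbb{A}^w\) with weights \(b_1, \ldots, b_w\) there exist weighted homogeneous polynomials \(g_1, \ldots, g_s\) of degrees \(d_1, \ldots, d_s\), possibly zero, that have no common zero outside the origin.
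  \end{itemize}
\end{definition}

A family is recovered from its core \(K\), the number \(\iota = \iota(\mathcal{F}) \geqslant 1\), and the number \(q \geqslant 0\) of degrees equal to 2. We denote it by \(K[\iota, q]\), so that
\begin{equation}\label{equation:shift}
  K[\iota, q]^{(l)}_{(m)} = K[\iota + l, q + m].
\end{equation}
Its variance \(r\) depends only on \(K\), and \(r \geqslant 0\) by Lemma~\ref{lemma:key}. Its codimension is \(c = s + q\), and the number \(u\) of its weights equal to 1 is given by
\begin{equation}\label{equation:size}
  u + w = N + 1 = \iota + 2c + r.
\end{equation}

The observation about quadrics in the next lemma is taken from~\cite[Subsection~3.1]{Ovc23}.

\begin{lemma}\label{lemma:necessary}
  Let \(K[\iota, q] \in \Theta\). If this family is strictly amenable, or if \(q > 0\), then \(K\) is free.
\end{lemma}

\begin{proof}
  In both cases no weight equals 2. So any equation of degree 2 is a quadratic form in the coordinates of weight 1, and vanishes along \(\Lambda\) together with its differential. In both cases there is a member with \(C \cap \Lambda = \varnothing\): in the first case by base-point freeness, and in the second by (a). We can then take as \(g_j\) the restrictions to \(\Lambda\) of its equations of degree greater than 2.
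\end{proof}

\begin{lemma}\label{lemma:sufficient}
  Let \(K\) be a free core. Then for all \(\iota \geqslant 1\) and \(q \geqslant 0\) the family \(K[\iota, q]\) lies in \(\Theta\) and is strictly amenable.
\end{lemma}

\begin{proof}
  Freeness forces \(w \leqslant s \leqslant c\). Hence~\eqref{equation:size} gives \(u \geqslant \iota + c\) and \(N - c \geqslant \iota + c - 1\). If \(\iota + c = 1\), the family is the point \(\mathbb{P}^0\). Otherwise \(c < N\), and the ambient space is well-formed because \(u \geqslant 2\). No weight equals a degree, since no \(b_i\) equals 2.

  Put \(g_j = 0\) for the \(q\) degrees equal to 2. Let \(f_j = g_j + p_j\), where \(p_j\) is a general form of degree \(d_j\) in the coordinates of weight 1. Then \(C \cap \Lambda = \varnothing\), which gives (b). Forms of degree \(d_j\) in these coordinates have no base points outside \(\Lambda\). So Bertini's theorem, applied to the spaces spanned by \(g_j\) and these forms, gives (a). It remains to apply Proposition~\ref{proposition:basics}.
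\end{proof}

\begin{corollary}\label{corollary:partition}
  The series and semi-series are exactly the sets \(\Theta_K\) of all families in \(\Theta\) with a given core \(K\). In particular, they form a partition of \(\Theta\). The set \(\Theta_K\) is a series if and only if \(K\) is free.
\end{corollary}

\begin{proof}
  By~\eqref{equation:shift}, the generating families in \(\Theta_K\) are those for which \((\iota, q)\) is minimal in the coordinatewise order. If \(K\) is free, then by Lemma~\ref{lemma:sufficient} the only one is \(K[1, 0]\). It is strictly amenable, and its series is \(\Theta_K\).

  If \(K\) is not free, then by Lemma~\ref{lemma:necessary} all families in \(\Theta_K\) have \(q = 0\), and none is strictly amenable. The only generating family is the one with the least \(\iota\), and its semi-series is \(\Theta_K\).
\end{proof}

\subsection{Bounds on the number of series and semi-series}\label{subsection:count}

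It remains to count the cores of variance \(r\).

\begin{lemma}\label{lemma:count}
  For every \(r \geqslant 0\) one has \(\vert \mathbb{S}_r \vert \leqslant B(r) \leqslant 4^r p(r)\).
\end{lemma}

\begin{proof}
  The sequence \((m_h)_{h \geqslant 3}\) depends only on the core. By~\eqref{equation:parts} and~\eqref{equation:inversion} it determines all weights and degrees greater than 2. The variance then determines the number of weights equal to 2, as each of them contributes \(-1\). So distinct cores of variance \(r\) have distinct sequences, and \(\vert \mathbb{S}_r \vert \leqslant B(r)\) by Lemma~\ref{lemma:key} and Corollary~\ref{corollary:partition}.

  Recall that \(\varphi(h)\) is even for \(h \geqslant 3\). Encode a sequence counted by \(B(r)\) as a partition of \(r\) with labelled parts: take \(m_h\) parts of size \(\varphi(h)/2\) with label \(h\), and complete them by parts of size 1 with label 0. By Lemma~\ref{lemma:totient}, a part of size 1 has one of the labels \(0, 3, 4, 6\), and a part of size \(k \geqslant 2\) has at most \((2k)^2 \leqslant 4^k\) possible labels. So each partition of \(r\) has at most \(4^r\) labellings.
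\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  The partition property is contained in Corollary~\ref{corollary:partition}.

  Any list of degrees \(d_j \geqslant 3\) is realised by a smooth Fano complete intersection in \(\mathbb{P}^N\) for large \(N\). The corresponding core has no weights, so it is free, and its variance is \(\sum (d_j - 2)\). This proves (1), as in~\cite{Ovc23}.

  Denote the two sums in (2) by \(U_r\) and \(V_r\). The function \(F_w(m)\) is non-decreasing in both arguments, and \(F_r(c - 1) = F_c(r - 1)\). Hence \(U_r \leqslant V_r\) term by term. For \(r \geqslant 3\) we have
  \[
    F_r(3r - 2) \geqslant F_r(3r - 3) = \prod_{i = 1}^{r - 1} \frac{3r - 3 + i}{i} \geqslant 4^{r - 1}.
  \]
  So the last term of \(U_r\) is at least \(16^{r - 1} \geqslant 4^r 2^{r - 1} \geqslant 4^r p(r) \geqslant \vert \mathbb{S}_r \vert\). For \(r = 2\) we have \(\vert \mathbb{S}_2 \vert \leqslant 32 < 40 = U_2\).

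  For \(r = 1\) some degree exceeds 2, so \(\sigma = 1\) in Lemma~\ref{lemma:key}. The three possibilities \(m_3 = 1\), \(m_4 = 1\) and \(m_6 = 1\) give the cores \((\varnothing; 3)\), \((2; 4)\) and \((2, 3; 6)\). The last two are not free. Thus \(\mathbb{S}^{\beta}_1 = \varnothing\), and \(\vert \mathbb{S}^{\gamma}_1 \vert \leqslant 2 < 6 = V_1\). Finally, \(\vert \mathbb{S}_0 \vert \leqslant 1 = \vert \mathbb{S}^{\alpha}_0 \vert\), so \(\mathbb{S}^{\beta}_0\) and \(\mathbb{S}^{\gamma}_0\) are empty.
\end{proof}

\begin{remark}\label{remark:growth}
  Let \(\Phi_h\) be the \(h\)-th cyclotomic polynomial. A sequence counted by \(B(r)\) is determined by the polynomial \(\Phi_1^{2r - 2\sigma} \prod_{h \geqslant 3} \Phi_h^{m_h}\) of degree \(2r\). By Boyd--Montgomery~\cite{BM90}, the number of products of cyclotomic polynomials of total degree \(n\) is \(\exp(O(\sqrt{n}))\). Since \(\vert \mathbb{S}_r \vert \geqslant p(r)\) and \(\log p(r) \sim \pi \sqrt{2r/3}\), we obtain \(\log \vert \mathbb{S}_r \vert \asymp \sqrt{r}\).
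\end{remark}

\begin{remark}
  For \(r = 0, \ldots, 4\) one has \(B(r) = 1, 4, 14, 40, 106\), while the list in~\cite[Appendix~B]{Ovc23} has \(1, 3, 7, 15, 31\) entries. These values of \(B(r)\) also appear as numbers of numerical candidates in the computer search of Qureshi~\cite[Table~3]{Qur25}.
\end{remark}

\section{Generating families}\label{section:generators}

In this section we prove Proposition~\ref{proposition:generators}. The main step is the passage to a hyperplane section, for which~\cite{Ovc23} refers to~\cite[Theorem~1.2]{PST17}. We give a direct argument. It rests on the following refinement of the known estimate \(u \geqslant \iota + c\) (see~\cite{PST17} and~\cite[Corollary~3.4]{PS20b}).

\begin{lemma}\label{lemma:units}
  Suppose that \(\mathcal{F} \in \Theta\) has \(u\) weights equal to 1 and \(v\) weights greater than 3. Then \(u \geqslant \iota(\mathcal{F}) + c + v\).
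\end{lemma}

\begin{proof}
  From~\eqref{equation:inversion} and the identity \(\sum_{n \mid h} n \mu(h/n) = \varphi(h)\) we get
  \[
    u - \iota(\mathcal{F}) = \sum_{n \geqslant 2} n e_n = \sum_{h \geqslant 2} (\varphi(h) - \mu(h)) m_h.
  \]
  Let \(\kappa'(h)\) be the number of divisors \(n \geqslant 4\) of \(h\) with \(\mu(h/n) = -1\). As in the proof of Lemma~\ref{lemma:key}, we have \(c + v \leqslant \sum_{h \geqslant 2} (\kappa(h) + \kappa'(h)) m_h\). So it suffices to check that \(\kappa(h) + \kappa'(h) \leqslant \varphi(h) - \mu(h)\). For \(h = 2\) and \(h = 6\) the left-hand side is 1, and the right-hand side is 2 and 1, respectively. For other \(h\) the left-hand side is at most \(2^t - \vert \mu(h) \vert\), and Lemma~\ref{lemma:totient} applies.
\end{proof}

\begin{lemma}\label{lemma:all-indices}
  For every core \(K\) and every \(\iota \geqslant 1\) one has \(K[\iota, 0] \in \Theta\).
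\end{lemma}

\begin{proof}
  By Lemma~\ref{lemma:sufficient} we may assume that \(K\) is not free. Then \(K[\iota, 0] \in \Theta\) for some \(\iota\) by Lemma~\ref{lemma:necessary}. Some weight exceeds 1, so \(c \geqslant 1\) by Lemma~\ref{lemma:regular}. By~\eqref{equation:size} all families below have positive dimension. It is enough to show that \(\iota\) can be raised by one, and lowered by one if \(\iota \geqslant 2\). Conditions (a) and (b) are open in the coefficients of the equations, because the ambient space is projective. So they hold for general equations \(f_1, \ldots, f_c\) of the family \(K[\iota, 0]\).

  To raise \(\iota\), add a coordinate \(z\) of weight 1 and take the equations \(f_j - \lambda_j z^{d_j}\). Here \((\lambda_1, \ldots, \lambda_c)\) is a regular value of the map \((f_1, \ldots, f_c) \colon \mathbb{A}^{N + 1} \to \mathbb{A}^c\), which exists by generic smoothness. Condition (b) is unchanged, and (a) is inherited at points with \(z = 0\). At other points we rescale to \(z = 1\), where (a) holds by the choice of the \(\lambda_j\).

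  Now let \(\iota \geqslant 2\), and let \(\ell\) be a general linear form in the \(u\) coordinates of weight~1. We restrict the equations to the hyperplane \(\{\ell = 0\}\). It has \(u - 1 \geqslant 2\) coordinates of weight 1 by Lemma~\ref{lemma:units}, so the new ambient space is well-formed. Condition (b) is unchanged, and (a) holds outside \(\Lambda\) by Bertini's theorem. Call a linear form \emph{bad} at a point \(P \in C \cap \Lambda\) if its differential lies in the span of the \(df_j(P)\). We have to show that \(\ell\) is not bad at any such point.

  Let \(S\) be a non-empty set of coordinates of weight greater than 1, and let \(T \subset \Lambda\) be the torus on which exactly these coordinates are non-zero. Let \(J\) be the set of \(j\) such that \(d_j\) is the degree of a monomial in \(S\). The polynomials \(f_j\) with \(j \notin J\) vanish on \(T\). By Bertini's theorem the functions \(f_j \vert_T\) with \(j \in J\) have independent differentials along \(C \cap T\). In particular, \(C \cap T\) is empty or has dimension \(\vert S \vert - \vert J \vert\).

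  If \(d\ell = \sum \lambda_j \, df_j(P)\) at a point \(P \in C \cap T\), then restriction to \(T\) shows that \(\lambda_j = 0\) for all \(j \in J\). So the forms bad at \(P\) make up a space of dimension at most \(c - \vert J \vert\). Hence the forms bad somewhere on \(C \cap T\) make up a constructible set of dimension at most \(c + \vert S \vert - 2 \vert J \vert\).

  The coordinates of weight 2 in \(S\) span a subspace of \(\Lambda_2\) on which all \(f_j\) with \(j \notin J\) vanish. By (b) there are at most \(\vert J \vert\) such coordinates, and the same is true for weight 3. Thus \(c + \vert S \vert - 2 \vert J \vert \leqslant c + v < u\) by Lemma~\ref{lemma:units}. Finitely many tori \(T\) cover \(\Lambda \setminus \{0\}\), so a general form is nowhere bad.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:generators}]
  We combine Lemmas~\ref{lemma:necessary},~\ref{lemma:sufficient} and~\ref{lemma:all-indices}. If \(K\) is free, then \(\Theta_K\) consists of all \(K[\iota, q]\) with \(\iota \geqslant 1\) and \(q \geqslant 0\), and each of them is strictly amenable. Otherwise \(\Theta_K\) consists of all \(K[\iota, 0]\) with \(\iota \geqslant 1\), and none of them is strictly amenable. Both assertions now follow from~\eqref{equation:shift}.
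\end{proof}

\end{document}
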